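# Capacity criteria for Lane–Emden and Riccati type equations governed by the evolution $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions on a space-time measure $\mu$ for the solvability of
$$u_t-\operatorname{div}A(x,t,\nabla u)=|u|^{q-1}u+\mu\qquad\text{and}\qquad u_t-\operatorname{div}A(x,t,\nabla u)=|\nabla u|^q+\mu,$$
where $A$ is a degenerate or singular operator of $p$-Laplace type with measurable coefficients. The first equation is treated for all $q>\max\{1,p-1\}$, and the second for $\max\{1,p-1\}<q<p$. In each case the condition is that $\mu$ be dominated by an explicit Sobolev capacity, in which the time and space derivatives carry different exponents. For initial data these capacities reduce to Bessel capacities.

## 1. Introduction

This paper concerns the quasilinear parabolic equations
$$\mathcal Pu:=u_t-\operatorname{div}A(x,t,\nabla u)=|u|^{q-1}u+\mu\qquad\text{(Lane–Emden type)},\tag{1.1}$$
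$$\mathcal Pu=|\nabla u|^q+\mu\qquad\text{(Riccati type)}\tag{1.2}$$
in $\Omega\times(0,T)$. Here $\Omega\subset\mathbb R^N$ is open, $N\ge2$, $0<T\le\infty$, and $\mu$ is a Radon measure. The Carathéodory function $A:\mathbb R^{N+1}\times\mathbb R^N\to\mathbb R^N$ satisfies
$$|A(x,t,\zeta)|\le\Lambda_1|\zeta|^{p-1},\qquad A(x,t,\zeta)\cdot\zeta\ge\Lambda_2|\zeta|^p,\qquad (A(x,t,\zeta)-A(x,t,\xi))\cdot(\zeta-\xi)>0\tag{1.3}$$
for $\zeta\neq\xi$. We ask which measures are admissible.

For the heat operator, Baras and Pierre [5] answered this for (1.1) by duality. Nguyen [19] developed a potential theory for $p=2$ and proved that their capacitary condition remains sufficient for quasilinear operators. He also gave a sufficient capacitary condition for (1.2), for coefficients with small BMO norm.

The stationary problems are understood for $p\ne2$ as well. Phuc and Verbitsky [21] characterized the solvability of $-\Delta_pu=u^q+\mu$, using the Wolff potential estimates of Kilpeläinen and Malý [14]. The elliptic Riccati equation was solved by Hansson, Maz'ya and Verbitsky [11] for $p=2$, and by Phuc [20] for quasilinear operators.

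Much less is known for evolution problems with $p\neq2$. Bidaut-Véron and Nguyen [6] solved (1.1) for small data in the subcritical range $q<p-1+p/N$. For larger $q$ they required bounded initial data and a measure dominated by a time-independent one. They pointed out that the appropriate capacities were unknown and that necessary conditions were an open problem. For the related porous medium equation with a source, necessary conditions and sufficient conditions on initial data are given in [3, 12].

The difficulty is that $\mathcal P$ is not homogeneous. Its potential estimates [15, 17] and its Wiener criterion [4] involve cylinders whose shape depends on the size of the solution. There is no fixed kernel to iterate.

Our first aim is to identify the capacities and prove existence for signed measures dominated by them. Our second aim is to prove that this domination is necessary for nonnegative measures. To our knowledge, no such characterization was available for either equation when $p\neq2$.

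We use no pointwise potentials. Each dyadic size of $|u|$, or of $|\nabla u|$, determines a parabolic metric. Theorem 4.2 describes the capacity by distance functions in all these metrics at once. This allows level-set estimates for $\mathcal P$ to be localized near an arbitrary compact set.

Several ingredients come from earlier work:

- Intrinsic scaling is due to DiBenedetto [9], and the exit-time argument in Section 6 follows Acerbi and Mingione [1].
- The test functions in Section 5 are of the kind used in [14].
- Theorem 6.3 is a nonlinear counterpart of a theorem of Maz'ya and Verbitsky [18], whose parabolic version is in [19].
- Theorem 4.2 is in the spirit of the atomic descriptions of capacities in [2, Chapter 4].
- A parabolic capacity with two exponents appears in [7], following Chasseigne, in a necessary condition for the porous medium equation with absorption.

## 2. Main results

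We consider two cases.

**(L)** $\ \mathcal N(u)=|u|^{q-1}u$, with $p>\frac{2N}{N+1}$ and $q>\max\{1,p-1\}$. The open set $\Omega$ is arbitrary.

**(R)** $\ \mathcal N(u)=|\nabla u|^q$, with $p>2-\frac1{N+1}$ and $\max\{1,p-1\}<q<p$. We assume that $|B_r(x)\setminus\Omega|\ge c_0r^N$ for all $x\notin\Omega$ and $r>0$, with some $c_0>0$. This includes $\mathbb R^N$ and bounded Lipschitz domains.

The measure $\mu$ is carried by $\Omega\times[0,T)$, so an initial datum $\sigma$ is included in $\mu$ as $\sigma\otimes\delta_{\{t=0\}}$. The problem is
$$\mathcal Pu=\mathcal N(u)+\mu\ \text{ in }\Omega\times(-\infty,T),\qquad u=0\ \text{ for }t<0\text{ and on }\partial\Omega\times(0,T).\tag{2.1}$$
Solutions are defined in Section 3.

Let $D_x^a=(-\Delta_x)^{a/2}$ and $D_t^b=(-\partial_t^2)^{b/2}$. For a compact set $K\subset\mathbb R^{N+1}$, put
$$\operatorname{Cap}^L_T(K)=\inf\int_{\mathbb R^{N+1}}\Big(|D_x^p\phi|^{\frac q{q-p+1}}+|\phi_t|^{\frac q{q-1}}+|\phi/T|^{\frac q{q-1}}\Big),$$
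$$\operatorname{Cap}^R_T(K)=\inf\int_{\mathbb R^{N+1}}\Big(|\nabla\phi|^{\frac q{q-p+1}}+|D_t^{1/2}\phi|^{\frac{2q}{2q-p}}+|\phi/\sqrt T|^{\frac{2q}{2q-p}}\Big).$$
The infima are over $\phi\in C_c^\infty(\mathbb R^{N+1})$ with $\phi\ge1$ on $K$. The last terms are absent when $T=\infty$. Unless otherwise indicated, constants depend only on $N,p,q,\Lambda_1,\Lambda_2$, and on $c_0$ in case (R).

**Theorem 2.1.** *Assume (L), and let $0<T\le\infty$. There are $\varepsilon_0,C>0$ with the following properties.*

**a.** *If $|\mu|(K)\le\varepsilon_0\operatorname{Cap}_T^L(K)$ for all compact $K$, then (2.1) has a solution $u$, which is nonnegative if $\mu\ge0$. Extended by zero, it satisfies $\int_K|u|^q\le C\operatorname{Cap}^L_T(K)$ for all compact $K$.*

**b.** *Suppose that $\mu\ge0$ and that (2.1) has a nonnegative solution $u$. For every compact $K_0\subset\Omega\times[0,T)$ there is $C'$, depending also on $K_0,\Omega,T$, such that*
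$$\mu(K)+\int_Ku^q\le C'\operatorname{Cap}_1^L(K)\quad\text{for all compact }K\subset K_0.$$
*If $\Omega=\mathbb R^N$, then*
$$\mu(K)+\int_Ku^q\le C\operatorname{Cap}_T^L(K)\quad\text{for all compact }K\subset\{t\le T/2\}.$$

**Theorem 2.2.** *Assume (R), and let $0<T\le\infty$. There are $\varepsilon_0,C>0$ with the following properties.*

**a.** *If $|\mu|(K)\le\varepsilon_0\operatorname{Cap}_T^R(K)$ for all compact $K$, then (2.1) has a solution $u$, which is nonnegative if $\mu\ge0$. Extended by zero, it satisfies $\int_K|\nabla u|^q\le C\operatorname{Cap}^R_T(K)$ for all compact $K$.*

**b.** *Suppose that $\mu\ge0$ and that (1.2) has a distributional solution in $\Omega\times(-\infty,T)$ with $u\in L^1_{\rm loc}$ and $\nabla u\in L^q_{\rm loc}$. For every compact $K_0\subset\Omega\times[0,T)$ there is $C'<\infty$, which may depend on $K_0$ and $u$, such that*
$$\mu(K)+\int_K|\nabla u|^q\le C'\operatorname{Cap}_1^R(K)\quad\text{for all compact }K\subset K_0.$$

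We write $\operatorname{Cap}_T$ for the capacity of the case at hand, and
$$[\mu]_T=\inf\{C:\ |\mu|(K)\le C\operatorname{Cap}_T(K)\text{ for all compact }K\}.$$
The index is dropped when $T=1$. All finite values of $T$ give equivalent capacities. The two theorems therefore imply the following.

**Corollary 2.3.** *Assume (L) or (R). Let $T<\infty$, and let $\mu\ge0$ have compact support in $\Omega\times[0,T)$. Then (2.1) with datum $\varepsilon\mu$ has a nonnegative solution for some $\varepsilon>0$ if and only if $[\mu]_T<\infty$. In case (L), the same equivalence holds for $\Omega=\mathbb R^N$ and $T=\infty$, with no restriction on the support.*

For initial data the criteria involve the Bessel and Riesz capacities of [2].

**Theorem 2.4.** *Put $\ell=\frac{q-p+2}{q-p+1}$. Put $\vartheta=\frac p{q-p+2}$ in case (L), and $\vartheta=\frac{p-q}{q-p+2}$ in case (R). For compact $S\subset\mathbb R^N$,*
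$$\operatorname{Cap}_1(S\times\{0\})\sim\operatorname{Cap}_{\mathbf G_\vartheta,\ell}(S),\qquad \operatorname{Cap}_\infty(S\times\{0\})\sim\operatorname{Cap}_{\mathbf I_\vartheta,\ell}(S),$$
*where the last capacity is understood to be zero if $\vartheta\ell\ge N$.*

For example, let $\sigma\geq0$ be a Radon measure on $\mathbb R^N$. The Cauchy problem $u_t-\Delta_pu=u^q$, $u(0)=\varepsilon\sigma$, has a nonnegative solution on $(0,1)$ for some $\varepsilon>0$ exactly when $\sigma\le C\operatorname{Cap}_{\mathbf G_\vartheta,\ell}$. It has a global one for some $\varepsilon>0$ exactly when $\sigma\le C\operatorname{Cap}_{\mathbf I_\vartheta,\ell}$. Here $\vartheta\ell<N$ is the Fujita condition $q>p-1+p/N$.

**Remark 2.5.** For $p=2$, the capacities $\operatorname{Cap}_1^L$ and $\operatorname{Cap}_1^R$ are equivalent to the capacities $\operatorname{Cap}_{2,1,q'}$ and $\operatorname{Cap}_{\mathcal G_1,q'}$ of [19].

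**Remark 2.6.** Theorem 2.2 b fails for every $q\ge p$; see the Appendix. We give no criterion for (1.2) in that range.

## 3. The notion of solutions and intrinsic scaling

Let $T_k(v)=\max\{-k,\min\{v,k\}\}$. As usual, $\nabla u$ is defined by $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$.

**Definition 3.1.** Let $\omega$ be a Radon measure in an open set $D\subset\mathbb R^{N+1}$. A function $u\in L^1_{\rm loc}(D)$ solves $\mathcal Pu=\omega$ if $\nabla T_k(u)\in L^p_{\rm loc}$ for all $k>0$, $|\nabla u|^{p-1}\in L^1_{\rm loc}$, the equation holds in distributions, and
$$\frac{\Lambda_2}k\int_{\{|u|<k\}}|\nabla u|^p\eta\le\int|u||\eta_t|+\Lambda_1\int|\nabla u|^{p-1}|\nabla\eta|+\int\eta\,d|\omega|\tag{3.1}$$
for all $k>0$ and $0\le\eta\in C_c^\infty(D)$.

In (2.1) we require $\mathcal N(u)\in L^1_{\rm loc}$ and take $\omega=\mathcal N(u)+\mu$. The lateral condition means that $\eta T_k(u)\in L^p(0,T;W_0^{1,p}(\Omega))$ for all $k>0$ and $\eta\in C_c^\infty(\mathbb R^N\times(-\infty,T))$.

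Inequality (3.1) is the usual estimate given by the test function $T_k(u)\eta/k$. It also holds for nonnegative functions whose truncations are weak supersolutions, by testing with $(1-T_k(u)/k)\eta$.

If $\Omega$ is bounded and $f\in L^\infty(\Omega\times(0,t_0))$, then $\mathcal Pu=f$ has a unique *energy solution* $u\in L^p(0,t_0;W_0^{1,p})\cap C([0,t_0];L^2)$ with $u(0)=0$ [16]. It is bounded. We extend $u$ and $f$ by zero outside $\Omega\times(0,t_0)$.

The following notation lets us treat the two cases together.

| | $F$ | $a$ | $b$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|
| (L) | $\lvert u\rvert$ | $p$ | $1$ | $q-p+1$ | $q-1$ |
| (R) | $\lvert\nabla u\rvert$ | $1$ | $1/2$ | $q-p+1$ | $q-p/2$ |

For $\lambda>0$ and $z=(x,t)$, the formula
$$|z|_\lambda=\max\{\lambda^\alpha|x|^a,\ \lambda^\beta|t|^b\}^{1/a}$$
defines a translation-invariant metric. With $\theta=\min\{\alpha,\beta\}/a>0$,
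$$|z|_{\lambda'}\le(\lambda'/\lambda)^\theta|z|_\lambda\qquad\text{for }\lambda'\le\lambda.\tag{3.2}$$
The open ball of radius $\varrho$ is the cylinder
$$Q=Q^\lambda_\varrho(z)=B_r(x)\times(t-\tau,t+\tau),\qquad \lambda^\alpha r^a=\lambda^\beta\tau^b=\varrho^a.$$
We call $\lambda=\lambda_Q$ its *level* and $\varrho=\varrho_Q$ its *radius*. A cylinder is always given together with its level. We write $cQ=Q^\lambda_{c\varrho}(z)$, $Q_\varrho(z)=Q^1_\varrho(z)$ and $Q_\varrho=Q_\varrho(0)$. The mean of $g$ over $Q$ is $\langle g\rangle_Q$.

The *height* of $Q$ is $h=\lambda$ in case (L), and $h=\lambda r$ in case (R). Its *mass* is $m_Q=hr^N$. In both cases,
$$\tau=h^{2-p}r^p,\qquad \tau\lambda^q=\varrho^ah,\qquad \varrho^am_Q=c_N\lambda^q|Q|.\tag{3.3}$$

*Rescaling by $Q$* means passing to $\tilde u(y,t')=h^{-1}u(x+ry,t+\tau t')$. By (3.3) it has these effects:

- The cylinder $cQ$ becomes $Q_c$, and $F$ becomes $F/\lambda$.
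- Condition (1.3) and the hypothesis on $\Omega$ are preserved.
- The mass that the right-hand side gives to a set is divided by $m_Q$.
- The term $\mathcal N(u)$ becomes $\varrho^a\mathcal N(\tilde u)$.

If $\varrho=1$ and $\tau=T$, then $r^{aq/\alpha}=\tau^{bq/\beta}=\lambda^{-q}$. A change of variables in the capacity then gives
$$\operatorname{Cap}_T(K)=m_Q\operatorname{Cap}_1(\tilde K),\qquad[\mu]_T=[\tilde\mu]_1.\tag{3.4}$$

## 4. Estimates on capacities

The Hilbert and Riesz transforms are bounded on the Lebesgue spaces involved. Hence, up to equivalence, $\operatorname{Cap}$ is the capacity of the convex functional
$$E(\phi)=\int|D_x^a\phi|^{q/\alpha}+|D_t^b\phi|^{q/\beta}+|\phi|^{q/\beta}.$$
This section uses only $a\ge1\ge b>0$, $0<\alpha,\beta<q$, and the last identity in (3.3).

Clearly $|K|\le\operatorname{Cap}(K)$. With $e=\min\{q/\alpha,q/\beta\}>1$, we have $E(\phi/k)\le k^{-e}E(\phi)$ for $k\ge1$. Thus $\operatorname{Cap}(\{\phi\ge k\})\le Ck^{-e}E(\phi)$. Integrating in $k$ gives, for $\phi\ge0$, open sets $O$ and measures $\nu\ge0$ with $[\nu]\le1$,
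$$\int_O\phi\,d\nu\le k\,\nu(O)+Ck^{1-e}E(\phi)\qquad(k\ge1).\tag{4.1}$$

Let $\mathbb Mg(z)$ be the supremum of the means of $|g|$ over all open sets $B\times I$ containing $z$, where $B$ is a ball and $I$ an interval. This operator is bounded on $L^r$ for $r>1$, since it is dominated by a composition of two Hardy–Littlewood operators.

A *packing* is a family $\mathcal G$ of cylinders with levels in $\{1,2,4,\dots\}$ in which cylinders of the same level are disjoint. We set $\|\mathcal G\|=\sum_{Q\in\mathcal G}\lambda_Q^q|Q|$. Vitali's lemma, applied at each level, gives:

**(V)** Every family of cylinders with such levels and with bounded radii contains a packing $\mathcal G$ with the following property. Each $Q$ in the family lies in $5Q^*$ for some $Q^*\in\mathcal G$ of the same level with $\varrho_{Q^*}\ge\varrho_Q/2$.

Fix $\psi\in C_c^\infty(Q_{20})$ with $\chi_{Q_{10}}\le\psi\le1$. Let $\psi_Q$ be its translate and dilate adapted to $Q$. Computing $E(\psi_Q)$ gives
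$$\operatorname{Cap}(\overline{10Q})\le C\varrho_Q^{a(1-e)}m_Q\qquad\text{if }\varrho_Q\ge1\text{ and }\tau\le4.\tag{4.2}$$

**Lemma 4.1.** *Let $\mathcal G$ be a finite packing with radii at most $R$, and let $\phi_{\mathcal G}=\sum_{Q\in\mathcal G}\varrho_Q^a\psi_Q$. Then $E(\phi_{\mathcal G})\le C_R\|\mathcal G\|$.*

**Proof.** Put $G=\max_Q\lambda_Q\chi_Q$, so that $\int G^q\le\|\mathcal G\|$. The function $D_x^a\psi$ has compact support in time and is $O((1+|x|)^{-N-a})$. Since $\varrho^ar^{-a}=\lambda^\alpha$, for every $g\ge0$ we get
$$\int|D_x^a\phi_{\mathcal G}|\,g\le C\sum_Q\lambda_Q^\alpha\int_Q\mathbb Mg\le C\int G^\alpha\,\mathbb Mg\le C\|\mathcal G\|^{\alpha/q}\|g\|_{q/(q-\alpha)}.$$
The middle inequality holds because each dyadic level occurs at most once at each point. Duality now bounds the first term of $E$. The other two are bounded in the same way, using $\varrho^a\tau^{-b}=\lambda^\beta$ and $\varrho^a\le R^a\lambda^\beta$. ∎

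For a sequence $\mathcal U=(U_n)_{n\ge0}$ of open sets, put
$$\|\mathcal U\|=\sum_n2^{nq}|U_n|,\qquad d_n(z)=\min\Big\{1,\ \inf_{y\notin U_n}|z-y|_{2^n}\Big\}.$$
We call $\mathcal U$ *admissible* for $K$ if $\sum_nd_n^a\ge1$ on $K$.

**Theorem 4.2.** *Let $K$ be compact.*

**a.** *If $\sum_nd_n^a\ge c>0$ on $K$, then $\operatorname{Cap}(K)\le C_c\|\mathcal U\|$.*

**b.** *The infimum of $\|\mathcal U\|$ over admissible sequences is at most $C\operatorname{Cap}(K)$.*

**Proof.** **a.** Apply (V) to the cylinders $Q^{2^n}_{d_n(z)}(z)\subset U_n$ with $z\in K\cap U_n$. The resulting packing satisfies $\|\mathcal G\|\le\|\mathcal U\|$, and $\sum_{\mathcal G}\varrho_Q^a\chi_{5Q}\ge2^{-a}c$ on $K$. By compactness, a finite partial sum exceeds $2^{-a-1}c$ on $K$. Lemma 4.1 gives the claim.

**b.** Let $\phi\in C_c^\infty$ satisfy $\phi\ge1$ on $K$. For a small $\varepsilon>0$, set
$$G=(\mathbb MD_x^a\phi)^{1/\alpha}+(\mathbb MD_t^b\phi+\mathbb M\phi)^{1/\beta},\qquad U_n=\{G>\varepsilon2^n\}.$$
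These sets are open, and $\|\mathcal U\|\le C\varepsilon^{-q}E(\phi)$. Suppose that $\sum_nd_n(z)^a<1$ at some $z\in K$. Then $Q^{2^n}_\varrho(z)$ meets $\{G\le\varepsilon2^n\}$ whenever $\varrho>d_n(z)$.

Let $\varphi(x,t)=\varphi_1(x)\varphi_2(t)$, where $\varphi_1,\varphi_2$ are Schwartz functions whose Fourier transforms equal $1$ near the origin. For any function $k$, write $k^Q=r^{-N}\tau^{-1}k(x/r,t/\tau)$. Put
$$P(n,\varrho)=(\varphi^Q*\phi)(z),\qquad Q=Q^{2^n}_\varrho(z).$$

Passing from $(n,\varrho)$ to $(n,2\varrho)$ or to $(n+1,\varrho)$ multiplies $r$ and $\tau$ by fixed factors. Change them one at a time. The first difference of kernels has Fourier transform vanishing near spatial frequency zero, and the second near time frequency zero. So the total difference is
$$r^aD_x^ak_1^Q+\tau^bD_t^bk_2^Q$$
with fixed Schwartz functions $k_1,k_2$. We also have $|k_i^Q*g(z)|\le C\inf_Q\mathbb Mg$. With $\varepsilon'=\varepsilon^{\min\{\alpha,\beta\}}$, it follows that
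$$|P(n,2\varrho)-P(n,\varrho)|+|P(n+1,\varrho)-P(n,\varrho)|\le C\varepsilon'\varrho^a\qquad\text{for }\varrho>d_n(z).$$

Let $\varrho_n$ be the least power of $2$ strictly greater than $\max\{d_n(z),2^{-n}\}$, and let $\varrho^*=\max\{\varrho_n,\varrho_{n+1}\}$. Move by such steps along the path
$$(n,\varrho_n)\to(n,\varrho^*)\to(n+1,\varrho^*)\to(n+1,\varrho_{n+1}).$$
Summing geometric series gives
$$|P(n+1,\varrho_{n+1})-P(n,\varrho_n)|\le C\varepsilon'(\varrho_n^a+\varrho_{n+1}^a).$$
Moreover $|P(0,\varrho_0)|\le C\varepsilon'$, and $P(n,\varrho_n)\to\phi(z)$. Hence
$$1\le\phi(z)\le C\varepsilon'\Big(1+\sum_nd_n(z)^a\Big)\le2C\varepsilon'.$$
This is false for a suitable fixed $\varepsilon$, so $\mathcal U$ is admissible. ∎

The next lemma provides the localization used in both directions of the main theorems.

**Lemma 4.3.** *Given $\mathcal U$ and $R\ge1$, let*
$$O_R=\bigcup\Big\{Q_R^{2^n}(z):\ n\ge0,\ \sum_{i\le n}d_i(z)^a\ge\tfrac14\Big\}.$$
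*Every compact subset of $O_R$ has capacity at most $C_R\|\mathcal U\|$. In particular, $\nu(O_R)\le C_R[\nu]\,\|\mathcal U\|$ for $\nu\ge0$.*

**Proof.** Choose $j\ge1$ with $R\sum_{i\ge j}2^{-\theta i}\le1/16$. Let $y\in Q_R^{2^n}(z)$, with $(n,z)$ as in the definition of $O_R$.

Suppose first that $\sum_{i\le n-j}d_i(z)^a\ge1/8$. By (3.2), $|d_i(y)-d_i(z)|\le R2^{-\theta(n-i)}$ for $i\le n$. Minkowski's inequality gives $\sum_id_i(y)^a\ge16^{-a}$.

Otherwise, $d_i(z)^a\ge1/(8j)$ for some $i\in(n-j,n]$. Then $U_i$ occupies a fixed fraction of $Q^{2^i}_{R+1}(z)$. So this cylinder lies in $\tilde U_i=\{\mathbb M\chi_{U_i}>c_R\}$ for a suitable $c_R\in(0,1)$. Since $y\in Q_R^{2^i}(z)$, the distance function of $\tilde U_i$ satisfies $\tilde d_i(y)=1$.

We have $\tilde U_i\supset U_i$ and $|\tilde U_i|\le C_R|U_i|$ for every $i$. Thus Theorem 4.2 a, applied to $(\tilde U_i)$, covers both cases. ∎

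**Lemma 4.4.** *Let $\nu\ge0$ satisfy $[\nu]\le1$, let $O$ be open, and let $\delta>0$.*

**a.** *Let $\mathcal B$ be a packing with radii at most $R$. Suppose that $10Q\subset O$ and $\nu(10Q)\ge\delta m_Q$ for all $Q\in\mathcal B$. Then*
$$\|\mathcal B\|+\sum_{Q\in\mathcal B}\varrho_Q^a\,\nu(10Q)\le C_{\delta,R}\,\nu(O).$$

**b.** *Let $O$ be bounded. Consider all mollifiers $\rho$ supported in $Q_1$, and all packings $\mathcal B$ with levels at least $\lambda_*$ that satisfy the hypotheses of part a for $\nu*\rho$ and $R=1$. Then $\sup\|\mathcal B\|\to0$ as $\lambda_*\to\infty$.*

**Proof.** **a.** We may assume that $\mathcal B$ is finite. By (3.3), (4.1) and Lemma 4.1,
$$c\delta\|\mathcal B\|\le\sum_Q\varrho_Q^a\nu(10Q)\le\int_O\phi_{\mathcal B}\,d\nu\le k\nu(O)+C_Rk^{1-e}\|\mathcal B\|.$$
Choose $k$ large and absorb the last term.

**b.** Translation invariance gives $[\nu*\rho]\le1$. By part a, the numbers $\|\mathcal B\|$ are uniformly bounded. If the claim fails, there are mollifiers $\rho_i$ and finite packings $\mathcal B_i$, with levels at least $\lambda_i\to\infty$, such that $\|\mathcal B_i\|\ge c>0$.

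The functions $\phi_i=\phi_{\mathcal B_i}*\rho_i(-\,\cdot)\ge0$ are supported in a fixed bounded open set $O'$. They satisfy
$$E(\phi_i)\le C,\qquad\|\phi_i\|_1\le C\lambda_i^{-q},\qquad\int\phi_i\,d\nu\ge c'>0.$$
Hence $(D_x^a\phi_i,D_t^b\phi_i,\phi_i)$ tends weakly to zero in $L^{q/\alpha}\times L^{q/\beta}\times L^{q/\beta}$. Mazur's lemma gives convex combinations $\bar\phi_i$ with $E(\bar\phi_i)\to0$.

Apply (4.1) with $k=1$ to $\bar\phi_i/\varepsilon$. This gives $c'\le\varepsilon\nu(O')+C_\varepsilon E(\bar\phi_i)$ for every $\varepsilon>0$, which is impossible. ∎

## 5. Interior and boundary estimates

Put $p_c=p-1+p/N$. Fix $s$ with $\max\{1,p-1\}<s<q$, such that $s<p_c$ in case (L) and $s<p-\frac N{N+1}$ in case (R). The assumptions on $p$ make this possible. Then fix $\gamma\in(0,p-1)$ so small that
$$(1+\gamma)(p-1)\le s<s_1:=p_c-\gamma,$$
and, in case (R), also $(1+\gamma)s/(p-s)\le s_1$. In case (R), Young's inequality then gives
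$$|\nabla W|^s\le W^{-1-\gamma}|\nabla W|^p+W^{s_1}\qquad\text{for }W\ge1.\tag{5.1}$$

In this section, $u$ is an energy solution with datum $f$ on $\Omega\times(0,t_0)$. The position of the time origin plays no role, so the lemmas remain valid after rescaling. For $t_1\le t_0$ and $c\in\mathbb R$, put
$$W=1+|u-c|\chi_{\{t<t_1\}}.$$
We always assume either that $c=0$, or that we work inside $\Omega\times\mathbb R$.

**Lemma 5.1.** *Let $1\le k<k'$. Let $0\le\eta\le1$ be a smooth cutoff function with $|\nabla\eta|+|\eta_t|+\frac{k'}{k'-k}\le M$. Put $Z=\int_{\{\eta>0,\,W>k\}}(W^s+|f|)$. Then*
$$\int_{\{\eta=1,\,W>k\}}W^{-1-\gamma}|\nabla W|^p\le CM^CZ,\qquad\int_{\{\eta=1,\,W>k'\}}W^{s_1}\le CM^CZ^{1+p/N}.$$

**Proof.** Let $g(w)=(1-(k/w)^\gamma)_+$ and $H(w)=\int_1^wg$. Test the equation with $\operatorname{sign}(u-c)g(W)\eta^p$ up to an arbitrary time not exceeding $t_1$. On $\{W>k\}$ we have
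$$g\le1,\qquad g'(W)\ge\gamma W^{-1-\gamma},\qquad H(W)+g'(W)^{1-p}\le CW^s.$$
Young's inequality therefore yields
$$\sup_t\int H(W)\eta^p\,dx+\int_{\{W>k\}}W^{-1-\gamma}|\nabla W|^p\eta^p\le CM^pZ.$$
This proves the first estimate.

Put $k''=(k+k')/2$, $\sigma_0=(p-1-\gamma)/p$ and $v=(W^{\sigma_0}-k''^{\sigma_0})_+\eta^p$. Since $H(W)\ge cM^{-2}W$ on $\{W>k''\}$, we obtain
$$\sup_t\int v^{1/\sigma_0}dx+\int|\nabla v|^p\le CM^CZ.$$
The parabolic Sobolev inequality [9, Chapter I, Proposition 3.1] states that
$$\int v^{p+p/(N\sigma_0)}\le C\Big(\sup_t\int v^{1/\sigma_0}dx\Big)^{p/N}\int|\nabla v|^p.$$
On $\{\eta=1,\ W>k'\}$ we have $v\ge cM^{-1}W^{\sigma_0}$. Since $p\sigma_0+p/N=s_1$, the second estimate follows. ∎

**Lemma 5.2.** *For every $C_1$ there is $L_0$ with the following property. For every $\varepsilon>0$ there is $\delta>0$ such that*
$$\int_{Q_{3/2}}W^s\le C_1\ \text{ and }\ \int_{Q_{3/2}}|f|\le\delta\quad\Longrightarrow\quad\int_{Q_{5/4}\cap\{W>L_0\}}W^s\le\varepsilon.$$

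**Proof.** Let $L_0\geq2$. Let $Y_i$ be the integral of $W^s$ over $Q_{5/4+2^{-i-2}}\cap\{W>L_0(1-2^{-i-1})\}$. Lemma 5.1 shows that $Y_i\le y_i(\delta)$, where
$$y_0=C_1,\qquad y_{i+1}=C^{i+1}L_0^{s-s_1}(y_i+\delta)^{1+p/N}.$$
If $L_0$ is large, then $y_i(0)\to0$ by the usual De Giorgi iteration. Choose $i$ with $y_i(0)<\varepsilon$. By continuity, $y_i(\delta)<\varepsilon$ for small $\delta$. ∎

Put $q^*=q+1$ in case (L), and $q^*=p$ in case (R). In both cases $q^*>q$.

**Proposition 5.3.** *Fix $C_1$. For every sufficiently large $L$ there is $\delta_L>0$ with the following property. If $Q$ has level $\lambda$, and*
$$\langle F^s\rangle_{2Q}\le C_1\lambda^s,\qquad\int_{2Q}|f|\le\delta_Lm_Q,$$
*then*
$$\int_{Q\cap\{F>L\lambda\}}F^s\le CL^{s-q^*}\lambda^s|Q|.$$
*The constant $C$ depends on $C_1$ but not on $L$.*

**Proof.** After rescaling, $Q=Q_1$ and $\lambda=1$. Case (L) follows from Lemma 5.2 with $c=0$.

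In case (R), we first choose $c$ so that $\int_{Q_{3/2}}W^s\le C$.

- If $B_{3/2}\not\subset\Omega$, then $u(\cdot,t)$ vanishes on a fixed fraction of $B_2$. Poincaré's inequality allows $c=0$.
- If $B_{3/2}\subset\Omega$, let $\bar u(t)$ be the mean of $u(\cdot,t)$ against a fixed smooth probability density supported in $B_1$. By the equation, the variation of $\bar u$ over $(-4,4)\cap\{t<t_0\}$ is at most $C\int_{Q_2}(F^{p-1}+|f|)\le C$. Take for $c$ one of its values, and apply Poincaré's inequality in space.

Take $t_1=t_0$, so that $F=|\nabla W|$. Lemma 5.1 with $k=1$ gives
$$\int_{Q_1\cap\{W\le2L_0\}}F^p\le C.$$
Next use Lemma 5.2, then Lemma 5.1 with $k=L_0$ and $k'=2L_0$, and finally (5.1). For small $\delta_L$ they give
$$\int_{Q_1\cap\{W>2L_0\}}F^s\le L^{s-p}.$$
Since $F^s\le L^{s-p}F^p$ on $\{F>L\}$, the result follows. ∎

## 6. Global capacitary estimates

We keep the setting of Section 5. From now on, $\lambda$ ranges over $\{1,2,4,\dots\}$ in all sums.

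**Lemma 6.1.** *There are $t_0,\delta_0\in(0,1)$ such that, if $[f]\le\delta_0$, then for all $z$ and all dyadic $\lambda\ge1$,*
$$\int_{Q_1(z)}|u|^s\le1,\qquad\langle F^s\rangle_{Q_1^\lambda(z)}\le C\lambda^s.$$

**Proof.** By (4.2), $\int_{10Q}|f|\le C\delta_0m_Q$ for each $Q=Q^\lambda_1(z)$.

Let $Y(t_1)=\sup_z\int_{Q_1(z)\cap\{t<t_1\}}|u|^s$. This function is continuous because $u$ is bounded, and $Y(0)=0$. Lemma 5.1 with $c=0$, $k=2$ and $k'=3$ gives
$$Y(t_1)\le Ct_0+C(Y(t_1)+\delta_0)^{1+p/N}\qquad(0\le t_1\le t_0).$$
Choose $y\le1$ with $C(2y)^{1+p/N}\le y/3$. Then take $\delta_0\le y$ and $Ct_0\le y/3$. The function $Y$ cannot take the value $y$, which proves the first estimate.

Let $h_\lambda$ be the height of $Q_1^\lambda$. It equals $\lambda$ in case (L) and $\lambda^{p-q}$ in case (R), so it is a positive power of $\lambda$. We claim that, for a large dyadic $\Gamma$,
$$\langle|u|^s\rangle_{Q_2^\lambda(z)}\le C_2h_\lambda^s\qquad\text{for }\lambda=1,\Gamma,\Gamma^2,\dots\tag{6.1}$$
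The first estimate gives the case $\lambda=1$ and fixes $C_2$.

Assume (6.1) for some $\lambda$. Rescale by $Q_1^\lambda(z)$ and apply Lemma 5.2, in which $L_0$ depends only on $C_2$. For large $\Gamma$ we have $Q_2^{\Gamma\lambda}(z)\subset Q_1^\lambda(z)$. Hence
$$\langle|u|^s\rangle_{Q_2^{\Gamma\lambda}(z)}\le(L_0^s+C_\Gamma\varepsilon)h_\lambda^s.$$
Choose $\Gamma$ so that $2L_0^s\le C_2h_\Gamma^s$. Then choose $\varepsilon$ so that $C_\Gamma\varepsilon\le L_0^s$, and decrease $\delta_0$ accordingly. These choices do not depend on $\lambda$, so (6.1) follows by induction.

In case (L), (6.1) is the second estimate. In case (R), rescale (6.1) and apply Lemma 5.1 with $k=1$ and $k'=2$, together with (5.1). The remaining dyadic levels follow by inclusion of cylinders. ∎

We fix these values of $t_0$ and $\delta_0$.

**Lemma 6.2.** *Let $[f]\le\delta_0$, let $L$ be large, and let $\lambda_*\ge1$ be dyadic. Suppose that measurable sets $S_\lambda$ and an open set $O$ satisfy $Q^\lambda_1(z)\subset O$ for all $z\in S_\lambda$ and $\lambda\ge\lambda_*$. Then*
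$$\sum_{\lambda\ge\lambda_*}\int_{S_\lambda\cap\{L\lambda<F\le2L\lambda\}}F^q\le CL^{q-q^*}\int_{O\cap\{F>\lambda_*\}}F^q+CL^q\|\mathcal B\|.$$
*Here $\mathcal B$ is a packing with radii at most $1$ and levels at least $\lambda_*$, whose members satisfy $10Q\subset O$ and $\int_{10Q}|f|>\delta_Lm_Q$.*

**Proof.** By Lemma 6.1, there is $C_1\ge2$ such that $\langle F^s\rangle_{Q^\lambda_\varrho(z)}\le C_1\lambda^s$ for $1/10\le\varrho\le1$. Take $L^s>C_1$.

By Lebesgue differentiation and continuity, almost every $z\in S_\lambda\cap\{F>L\lambda\}$ is the centre of a cylinder $Q$ of level $\lambda$ and radius at most $1/10$ such that
$$\langle F^s\rangle_Q=C_1\lambda^s,\qquad\langle F^s\rangle_{10Q}\le C_1\lambda^s.$$
The equality implies $\lambda^s|Q|\le\int_{Q\cap\{F>\lambda\}}F^s$.

Select a packing by (V). Let $\mathcal B$ consist of its members with $\int_{10Q}|f|>\delta_Lm_Q$. For every other member, Proposition 5.3 applies to $5Q$. Thus
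$$\int_{S_\lambda\cap\{F>L\lambda\}}F^s\le CL^{s-q^*}\int_{O\cap\{F>\lambda\}}F^s+C\lambda^s\sum_{Q\in\mathcal B,\ \lambda_Q=\lambda}|Q|.$$
Multiply by $(2L\lambda)^{q-s}$ and sum over $\lambda$. ∎

**Theorem 6.3.** *There is $C_0$ such that $[f]\le\delta_0$ implies $[F^q]\le C_0$.*

**Proof.** In both cases $F\in L^q(\mathbb R^{N+1})$. So for $\varepsilon>0$,
$$X=\sup_K\frac{\int_KF^q}{\operatorname{Cap}(K)+\varepsilon}<\infty.$$
Given $K$, choose an admissible $\mathcal U$ with $\|\mathcal U\|\le C(\operatorname{Cap}(K)+\varepsilon)$. Put $G=\sup_n2^n\chi_{U_n}$. Then $G\ge1$ on $K$, and $\int G^q\le\|\mathcal U\|$.

Let $S_\lambda=K\cap\{G\le\lambda\}$. If $z\in S_{2^n}$, then $\sum_{i\le n}d_i(z)^a\ge1$. Hence Lemma 6.2 applies with $\lambda_*=1$ and with the set $O=O_1$ of Lemma 4.3.

The part of $K$ where $F\le2LG$ contributes at most $(2L)^q\|\mathcal U\|$ to $\int_KF^q$. Almost every other point of $K$ lies in one of the sets $S_\lambda\cap\{L\lambda<F\le2L\lambda\}$. By Lemmas 4.4 a and 4.3,
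$$\|\mathcal B\|\le C_L\int_{O_1}|f|\le C_L\|\mathcal U\|,\qquad\int_{O_1}F^q\le X(C\|\mathcal U\|+\varepsilon).$$
Therefore $X\le CL^{q-q^*}X+C_L$. Fix $L$ large, absorb the first term, and let $\varepsilon\to0$. ∎

A capacitary bound alone does not prevent concentration of $F^q$. The next result does.

**Proposition 6.4.** *There is $\kappa>0$, with $\kappa C_0\le\delta_0/2$, for which the following holds. Let $\nu\ge0$ satisfy $[\nu]\le\delta_0/2$. Let $u_j$ be energy solutions on $\Omega_j\times(0,t_0)$, with a common constant $c_0$ in case (R), such that*
$$[F_j^q]\le C_0,\qquad|f_j(x,t)|\le\kappa F_j(x,t-\tau_j)^q+(\nu*\rho_j)(x,t).$$
*Here $0\le\tau_j\le1$, and the mollifiers $\rho_j$ are supported in $Q_1$. Then $(F_j^q)$ is locally equi-integrable.*

**Proof.** The hypotheses give $[f_j]\le\delta_0$. Put
$$\Theta(O)=\lim_{k\to\infty}\sup_j\int_{O\cap\{F_j>k\}}F_j^q,\qquad\Theta^*=\sup_z\Theta(Q_1(z))<\infty.$$
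By subadditivity, $\Theta(Q_3(z))\le C\Theta^*$. Apply Lemma 6.2 to $u_j$, with $S_\lambda=Q_1(z)$ and $O=Q_2(z)$. We have
$$|f_j|\le\kappa\lambda_*^{q/2}+g_j+\nu*\rho_j,\qquad g_j(x,t)=\kappa\big(F_j^q\chi_{\{F_j>\sqrt{\lambda_*}\}}\big)(x,t-\tau_j).$$
By (3.3), the integral of the first term over $10Q$ is at most $C\lambda_*^{-q/2}m_Q$ for $Q\in\mathcal B$. So, for large $\lambda_*$, one of the other two terms has integral at least $\delta_Lm_Q/3$ over $10Q$.

Split $\mathcal B$ accordingly. Parts a and b of Lemma 4.4 give
$$\|\mathcal B\|\le C_L\kappa\int_{Q_3(z)\cap\{F_j>\sqrt{\lambda_*}\}}F_j^q+o(1)$$
as $\lambda_*\to\infty$, uniformly in $j$. Consequently
$$\Theta^*\le(CL^{q-q^*}+C_L\kappa)\,\Theta^*.$$
Choosing first $L$ large and then $\kappa$ small, we get $\Theta^*=0$. ∎

## 7. Quasilinear Lane–Emden and Riccati type parabolic equations

### 7.1. Existence

We need a standard compactness property, whose proof is in the Appendix.

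**Lemma 7.1.** *Let bounded open sets $\Omega_j$ increase to $\Omega$. Let $u_j$ be energy solutions on $\Omega_j\times(0,t_0)$, with $|u_j|^s+|f_j|$ bounded in $L^1_{\rm loc}(\mathbb R^{N+1})$. Then $u_j$ and $|\nabla u_j|^{p-1}$ are locally equi-integrable. Along a subsequence, $u_j\to u$ and $\nabla u_j\to\nabla u$ almost everywhere, and $\nabla T_k(u_j)\rightharpoonup\nabla T_k(u)$ in $L^p_{\rm loc}$ for every $k$.*

**Proof of Theorems 2.1 a and 2.2 a.** Let $\Omega_j=\Omega\cap B_j$. In case (R), these sets satisfy the density condition with a common constant. Let $\rho_j$ be mollifiers with shrinking supports contained in $\{t>0\}$.

Solving successively on time intervals of length $1/j$, we obtain energy solutions of the delayed equation
$$\mathcal Pu_j=T_j(\mathcal N(u_j))(x,t-1/j)+\mu*\rho_j=:f_j\quad\text{in }\Omega_j\times(0,\infty),$$
with zero lateral values and $u_j=0$ for $t\le0$. They are nonnegative if $\mu\ge0$.

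Suppose first that $T<\infty$. Rescale by the cylinder centred at the origin with $\varrho^a=\kappa$ and $\tau=T/t_0$. The time interval becomes $(0,t_0)$, and the nonlinearity acquires the factor $\kappa$. This rescaling differs from the one in (3.4) by a fixed dilation, so $[\tilde\mu]\le C[\mu]_T$. Choose $\varepsilon_0$ so that $[\tilde\mu]\le\delta_0/2$.

We work in the rescaled variables on $(0,t_0)$ and discard finitely many $j$. The delay $\tau_j$ is then at most $1$, and the mollifiers are supported in $Q_1$.

Suppose that $[F_j^q\chi_{\{t<i\tau_j\}}]\le C_0$, as is true for $i=0$. Then
$$[f_j\chi_{\{t<(i+1)\tau_j\}}]\le\kappa C_0+\delta_0/2\le\delta_0.$$
The energy solution with this truncated datum coincides with $u_j$ for $t<(i+1)\tau_j$. Theorem 6.3 therefore gives the same bound for $i+1$. By induction, $[F_j^q]\le C_0$ and $[f_j]\le\delta_0$.

Lemmas 6.1 and 7.1 provide a limit $u$. By Proposition 6.4, $\mathcal N(u_j)\to\mathcal N(u)$ in $L^1_{\rm loc}$. In the original variables,
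$$f_j-(\mathcal N(u)+\mu)*\rho_j\to0\quad\text{in }L^1_{\rm loc}(\Omega\times(-\infty,T)).$$
Thus $u$ solves the equation in distributions. Moreover, for $0\le\eta\in C_c^\infty(\Omega\times(-\infty,T))$,
$$\limsup_j\int|f_j|\eta\le\int\eta\,d|\mathcal N(u)+\mu|.$$
So (3.1) passes to the limit. The lateral condition follows from the weak convergence of truncations, and the capacitary bound follows from Fatou's lemma.

If $T=\infty$, then $[\mu]_{T'}\le[\mu]_\infty$ for every finite $T'$. Apply the argument to the same sequence on each interval $(0,T')$, and take a diagonal subsequence. The bound follows because $\operatorname{Cap}_{T'}\downarrow\operatorname{Cap}_\infty$. ∎

### 7.2. Necessary conditions

Let $u$ be as in Theorem 2.1 b or 2.2 b. Put $D=\Omega\times(-\infty,T)$ and $\omega=F^q+\mu$.

Let $\Gamma=2^{n_1}\ge128$. To $Q=Q_\varrho^\lambda(z)$ we associate a larger cylinder:
$$Q'=10Q\ \text{ in case (L)},\qquad Q'=Q^{\lambda/\Gamma}_{\Gamma^{p-q}\varrho}(z)\ \text{ in case (R)}.$$
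In case (R), $Q'$ has spatial radius $\Gamma r$, time radius $\Gamma^p\tau$ and the same height as $Q$. In particular, $m_{Q'}=\Gamma^Nm_Q$.

**Lemma 7.2.** *If $Q'\subset D$, then*
$$\frac{\omega(5Q)}{m_Q}\le10^N\frac{\omega(Q')}{m_{Q'}}+C_\Gamma\big\langle1+(F/\lambda)^s\big\rangle_{Q'}.\tag{7.1}$$
*In case (L), the first term on the right can be omitted. In that case we also have $\omega(Q_5(z))\le C$ whenever $Q_{10}(z)\subset D$.*

**Proof.** Rescale by $Q$.

*Case (L).* Let $\xi\in C_c^\infty(Q_{10})$ satisfy $\chi_{Q_5}\le\xi\le1$. Put $\eta=\xi^j$, where $j\ge pq/(q-s)$ is an integer, and set
$$I=\int(1+u)^{-1-\gamma}|\nabla u|^p\eta,\qquad J=\int u|\eta_t|+\int|\nabla u|^{p-1}|\nabla\eta|<\infty.$$
The equation gives $\int\eta\,d\omega\le CJ$. Summing (3.1) over $k=2^i$, $i\ge0$, with weights $2^{-i\gamma}$ gives $I\le CJ$. Young's inequality gives
$$J\le\varepsilon I+C_\varepsilon\int(1+u)^s\xi^{j-p}.$$
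Hence $\int\xi^jd\omega\le C\int(1+u)^s\xi^{j-p}$, which proves (7.1).

When $\lambda=\varrho=1$ we also have $u^q\le\omega$. By the choice of $j$, the last bound is then at most $\frac12\int\xi^jd\omega+C$. This proves the final assertion.

*Case (R).* Choose cutoff functions $\xi\in C_c^\infty(B_{10})$ and $\zeta\in C_c^\infty(-100,100)$ with values in $[0,1]$, equal to $1$ on $B_5$ and on $(-25,25)$ respectively. The function
$$\xi(x)-(10/\Gamma)^N\xi(10x/\Gamma)$$
has integral zero. It therefore equals $\operatorname{div}\Psi$ for some $\Psi\in C_c^\infty(B_\Gamma;\mathbb R^N)$. Testing the equation with $\zeta\operatorname{div}\Psi$ gives
$$\int\zeta\operatorname{div}\Psi\,d\omega=\int\zeta'\,\Psi\cdot\nabla u+\int\zeta\,A(x,t,\nabla u)\cdot\nabla\operatorname{div}\Psi.$$
Since $F+F^{p-1}\le2(1+F^s)$, this is (7.1). ∎

**Proposition 7.3.** *If $Q_3\Subset D$, then $\omega(K)\le C(1+\omega(Q_3))\operatorname{Cap}(K)$ for all compact $K\subset\overline{Q_1}$.*

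**Proof.** *Step 1: regularization.* We use only (7.1) and $F^q\le\omega$. By averaging over translations and Jensen's inequality, both hold in $Q_2$ for the pair $\omega*\rho$ and $(F^s*\rho)^{1/s}$, where $\rho$ is a mollifier with small support.

It suffices to bound $[(\omega*\rho)\chi_{Q_{3/2}}]$ uniformly in $\rho$. Indeed, given $\phi\ge1$ on $K$, we can then pass to the limit on the open set $\{\phi>1/2\}\cap Q_{3/2}$. So we may assume that $\omega$ is a bounded function on $Q_2$. Then
$$X(R):=[\omega\chi_{Q_R}]<\infty\qquad\text{for }R\le2.$$

Let $3/2\le R_1<R_2\le2$, and assume that $X:=X(R_2)>0$. Let $K\subset Q_{R_1}$ be compact, and let $\mathcal U$ be admissible for $K$. We shall choose a small $\delta$, and then a large $\Gamma$.

*Step 2: low levels.* There is $R_\Gamma$ such that $10Q'\subset Q^\lambda_{R_\Gamma}(z)$ whenever $Q=Q^\lambda_\varrho(z)$ and $\varrho\le1$. By (3.2), we can choose $n_0\ge n_1$, with $2^{n_0}\le C_\Gamma(R_2-R_1)^{-1/\theta}$, such that
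$$Q^{2^n}_{R_\Gamma}(z)\Subset Q_{R_2}\qquad\text{for }z\in K,\ n\ge n_0.$$
For $z\in K$, let $n(z)$ be the first index $n$ with $\sum_{i\le n}d_i(z)^a\ge1/4$.

If $n(z)<n_0$ for some $z$, then $d_i(z)^a\ge1/(4n_0)$ for some $i<n_0$. Hence $\|\mathcal U\|\ge c2^{-Cn_0}$, and
$$\omega(K)\le C_\Gamma(R_2-R_1)^{-C}\omega(Q_2)\|\mathcal U\|.\tag{7.2}$$
From now on we assume that $n(z)\ge n_0$ on $K$.

*Step 3: light and heavy cylinders.* Consider the cylinders $Q=Q^{2^n}_{d_n(z)}(z)$ with $z\in K$, $n\ge n(z)$ and $d_n(z)>0$. For each fixed $z$, their weights $\varrho_Q^a$ sum to at least $3/4$.

In case (R), call $Q$ *heavy* if $\omega(Q')>\delta Xm_{Q'}$, and *light* otherwise. In case (L), every cylinder is called light, and all terms below that come from heavy cylinders are absent.

By (4.2), $\omega(Q')\le CX\varrho_{Q'}^{1-e}m_{Q'}$ if $\varrho_{Q'}\ge1$. So a heavy cylinder satisfies
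$$\varrho_{Q'}=\Gamma^{p-q}\varrho_Q\le R_\delta,$$
where $R_\delta\ge1$ does not depend on $\Gamma$. For fixed $z$, the heavy cylinders with $n<n(z)+n_1$ have total weight at most $n_1R_\delta\Gamma^{q-p}$. Since $q<p$, this is at most $1/4$ for large $\Gamma$. We discard these cylinders.

Apply (V) to the light cylinders $Q$, obtaining a packing $\mathcal G$ with $\|\mathcal G\|\le\|\mathcal U\|$. Apply it also to the cylinders $Q'$ associated with the remaining heavy ones, obtaining a packing $\mathcal B$. On $K$ we then have
$$\frac12\le2^a\sum_{Q\in\mathcal G}\varrho_Q^a\chi_{5Q}+2\Gamma^{q-p}\sum_{P\in\mathcal B}\varrho_P\chi_{5P}.\tag{7.3}$$

*Step 4: summation.* Let $O=O_{R_\Gamma}\cap Q_{R_2}$, with $O_{R_\Gamma}$ as in Lemma 4.3. This set contains $Q'$ for every $Q\in\mathcal G$, and
$$\int_OF^q\le\omega(O)\le C_\Gamma X\|\mathcal U\|.$$
Put $G=\sup_n2^n\chi_{U_n}$. By (7.1), (3.3), Hölder's inequality and the boundedness of $\mathbb M$,
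$$\begin{aligned}\sum_{Q\in\mathcal G}\varrho_Q^a\,\omega(5Q)&\le(C\delta X+C_\Gamma)\|\mathcal U\|+C_\Gamma\int G^{q-s}\,\mathbb M(F^s\chi_O)\\&\le\big(C\delta X+C_\Gamma(1+X^{s/q})\big)\|\mathcal U\|.\end{aligned}$$

A cylinder $P\in\mathcal B$ with centre $z$ has level at least $2^{n(z)}$ and radius at most $R_\delta$. Hence $10P\subset O_{10R_\delta}\cap Q_{R_2}$. Apply Lemmas 4.4 a and 4.3 to $\nu=X^{-1}\omega\chi_{Q_{R_2}}$. They give
$$\sum_{P\in\mathcal B}\varrho_P\,\omega(5P)\le C_\delta X\|\mathcal U\|,$$
where $C_\delta$ does not depend on $\Gamma$.

Integrating (7.3) against $\omega$, we obtain
$$\omega(K)\le\Big((C\delta+C_\delta\Gamma^{q-p})X+C_\Gamma(1+X^{s/q})\Big)\|\mathcal U\|.$$
Choose $\delta$ and then $\Gamma$. Use Young's inequality, (7.2) and Theorem 4.2 b. The result is
$$X(R_1)\le\tfrac12X(R_2)+C(1+\omega(Q_2))(R_2-R_1)^{-C}.$$
Since $X(\cdot)$ is bounded on $[3/2,2]$, the standard iteration lemma [10, Lemma 6.1] gives $X(3/2)\le C(1+\omega(Q_2))$. ∎

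**Proof of Theorems 2.1 b and 2.2 b.** Suppose first that $Q_{10}(z)\subset D$ for all $z\in K$. Take a maximal set of points $z_i\in K$ that are $1$-separated for $|\cdot|_1$.

If $\mathcal U$ is admissible for $K$, then by (3.2) the sequence $(U_n\cap Q_2(z_i))_n$ is admissible for $K\cap\overline{Q_1(z_i)}$. The cylinders $Q_2(z_i)$ have bounded overlap. So Theorem 4.2 gives
$$\sum_i\operatorname{Cap}\big(K\cap\overline{Q_1(z_i)}\big)\le C\operatorname{Cap}(K).$$
Proposition 7.3 now yields
$$\omega(K)\le C\Big(1+\sup_{z\in K}\omega(Q_3(z))\Big)\operatorname{Cap}(K).$$
In case (L), the supremum is at most $C$ by Lemma 7.2.

For a given $K_0$, the assumption on $D$ holds after the rescaling (3.4) with a sufficiently small $T'$ in place of $T$. Since $\operatorname{Cap}_{T'}\le C_{T'}\operatorname{Cap}_1$, both local statements follow.

In case (L) with $\Omega=\mathbb R^N$, $T<\infty$ and $K\subset\{t\le T/2\}$, we can take $T'=T/(2\cdot11^p)$. Then $\operatorname{Cap}_{T'}\le C\operatorname{Cap}_T$. The case $T=\infty$ follows by passing to the limit. ∎

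### 7.3. Initial data

**Proof of Theorem 2.4.** Let $K=S\times\{0\}$. By Theorem 4.2 and the proof of its part a, $\operatorname{Cap}(K)$ is comparable to the infimum of $\|\mathcal G\|$ over packings centred on $K$ with $\sum_{\mathcal G}\varrho_Q^a\chi_{5Q}\ge2^{-a}$ on $K$.

For cylinders centred on $\{t=0\}$, disjointness and covering depend only on the spatial balls. These have radius $r=\varrho\lambda^{-\alpha/a}$, and
$$\lambda^q|Q|=c\,\lambda^{q-\beta/b}\varrho^{a/b}r^N.$$
In both cases, $q-\beta/b=\alpha+1-\alpha/b$. So the infimum is unchanged when $(q,\beta)$ is replaced by $(\alpha+1,\alpha)$.

After this replacement, all exponents in $E$ equal $\ell$. Thus $E^{1/\ell}$ is an equivalent norm on
$$L^\ell(\mathbb R;H^{a,\ell}(\mathbb R^N))\cap H^{b,\ell}(\mathbb R;L^\ell(\mathbb R^N)).$$
We have $b\ell>1$ and $a(1-\frac1{b\ell})=\vartheta$. The anisotropic trace theorem [13] says that restriction to $t=0$ maps this space boundedly onto $B^\vartheta_{\ell,\ell}(\mathbb R^N)$. There is a bounded right inverse that preserves Schwartz functions. The capacity of $B^\vartheta_{\ell,\ell}$ is equivalent to $\operatorname{Cap}_{\mathbf G_\vartheta,\ell}$ [2, Section 4.4]. This proves the first equivalence.

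A cylinder of radius $1$ has mass $r^{N-\vartheta\ell}$. By (3.4),
$$\operatorname{Cap}_T(S\times\{0\})\sim r^{N-\vartheta\ell}\operatorname{Cap}_{\mathbf G_\vartheta,\ell}(S/r),$$
where $r\to\infty$ as $T\to\infty$. If $\vartheta\ell<N$, the Bessel and Riesz capacities are comparable on subsets of the unit ball, and the latter is homogeneous of degree $N-\vartheta\ell$. If $\vartheta\ell\ge N$, the right-hand side tends to zero. Both facts are in [2, Section 5.1]. ∎

## 8. Appendix

**Proof of Lemma 7.1.** We follow the method of Boccardo and Murat [8]. Put $W_j=1+|u_j|$. By Lemma 5.1, $W_j^{s_1}$ and $W_j^{-1-\gamma}|\nabla u_j|^p$ are bounded in $L^1_{\rm loc}$. Since $(1+\gamma)(p-1)<s_1$, Hölder's inequality gives the stated equi-integrability.

Fix $k$. Let $S$ be smooth, with $S(v)=v$ for $|v|\le k+1$, with $S'>0$ on $(-k-2,k+2)$, and with $S'=0$ elsewhere. Put $v_j=T_{k+2}(u_j)$ and $A_j=A(x,t,\nabla v_j)$.

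Locally in $\Omega\times(0,t_0)$, the gradients $\nabla S(u_j)$ are bounded in $L^p$, and
$$\partial_tS(u_j)-\operatorname{div}(S'(u_j)A_j)=S'(u_j)f_j-S''(u_j)A_j\cdot\nabla v_j$$
is bounded in $L^1$. The Aubin–Lions–Simon lemma [22] and a diagonal argument give $u_j\to u$ almost everywhere. The gradients of the truncations then converge weakly.

Test the difference of the equations for $i$ and $j$ with $T_\varepsilon(S(u_j)-S(u_i))\eta$, where $\eta\ge0$ is a cutoff function and $0<\varepsilon<1$. This gives
$$\int_{\{|S(u_j)-S(u_i)|<\varepsilon\}}\big(S'(u_j)A_j-S'(u_i)A_i\big)\cdot\big(S'(u_j)\nabla v_j-S'(u_i)\nabla v_i\big)\,\eta\le C\varepsilon.$$
Now $S'$ is a uniformly continuous function of $S$. Replacing $S'(u_i)$ by $S'(u_j)$ therefore produces an error that tends to zero with $\varepsilon$, uniformly in $i$ and $j$. The resulting integrand is nonnegative, so
$$\lim_{\varepsilon\to0}\ \limsup_{i,j\to\infty}\int_{\{|u_j|\le k,\ |u_j-u_i|<\varepsilon\}}(A_j-A_i)\cdot(\nabla u_j-\nabla u_i)\,\eta=0.$$
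By strict monotonicity and the local bounds, $(\nabla u_j)$ is locally Cauchy in measure. The weak convergence of the truncations identifies its limit as $\nabla u$. ∎

**Proof of Remark 2.6.** Let $q\ge p$. The function $u=\chi_{\{t>0\}}$ solves (1.2) in $\mathbb R^{N+1}$ with $\mu=dx\otimes\delta_{\{t=0\}}$.

For an integer $j\ge1$, take
$$U_n=B_2\times\big(-2^{-2\beta n}j^{-2},\ 2^{-2\beta n}j^{-2}\big)\quad\text{for }n<j,$$
and $U_n=\emptyset$ for $n\ge j$. On $K=\overline{B_1}\times\{0\}$ we have $d_n=1/j$ for $n<j$, so $\mathcal U$ is admissible. Moreover,
$$\|\mathcal U\|\le Cj^{-2}\sum_{n<j}2^{n(p-q)}\le C/j.$$
By Theorem 4.2, $\operatorname{Cap}_1^R(K)=0$, although $\mu(K)>0$. ∎

## References

1. E. Acerbi, G. Mingione, Gradient estimates for a class of parabolic systems, *Duke Math. J.* 136 (2007).
2. D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.
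3. D. Andreucci, E. DiBenedetto, On the Cauchy problem and initial traces for a class of evolution equations with strongly nonlinear sources, *Ann. Scuola Norm. Sup. Pisa* 18 (1991).
4. B. Avelin, M. Parviainen, Wiener's criterion and resolutivity for the $p$-parabolic equation, arXiv:2610.26466.
5. P. Baras, M. Pierre, Critère d'existence de solutions positives pour des équations semi-linéaires non monotones, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 2 (1985).
6. M.-F. Bidaut-Véron, Q.-H. Nguyen, Evolution equations of $p$-Laplace type with absorption or source terms and measure data, arXiv:1409.1520.
7. M.-F. Bidaut-Véron, Q.-H. Nguyen, Pointwise estimates and existence of solutions of porous medium and $p$-Laplace evolution equations with absorption and measure data, *Ann. Sc. Norm. Super. Pisa* 16 (2016).
8. L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, *Nonlinear Anal.* 19 (1992).
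9. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
10. E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.
11. K. Hansson, V. G. Maz'ya, I. E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, *Ark. Mat.* 37 (1999).
12. K. Ishige, N. Miyake, R. Sato, Initial traces and solvability of porous medium equation with power nonlinearity, arXiv:2507.11826.
13. J. Johnsen, W. Sickel, On the trace problem for Lizorkin–Triebel spaces with mixed norms, *Math. Nachr.* 281 (2008).
14. T. Kilpeläinen, J. Malý, The Wiener test and potential estimates for quasilinear elliptic equations, *Acta Math.* 172 (1994).
15. T. Kuusi, G. Mingione, The Wolff gradient bound for degenerate parabolic equations, *J. Eur. Math. Soc.* 16 (2014).
16. J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.
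17. V. Liskevich, I. I. Skrypnik, Z. Sobol, Estimates of solutions for the parabolic $p$-Laplacian equation with measure via parabolic nonlinear potentials, *Commun. Pure Appl. Anal.* 12 (2013).
18. V. G. Maz'ya, I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, *Ark. Mat.* 33 (1995).
19. Q.-H. Nguyen, Potential estimates and quasilinear parabolic equations with measure data, arXiv:1405.2587.
20. N. C. Phuc, Nonlinear Muckenhoupt–Wheeden type bounds on Reifenberg flat domains, with applications to quasilinear Riccati type equations, *Adv. Math.* 250 (2014).
21. N. C. Phuc, I. E. Verbitsky, Quasilinear and Hessian equations of Lane–Emden type, *Ann. of Math.* 168 (2008).
22. J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987).
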